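\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qst}[thm]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sq}{Sq}

\title[Frobenius Splitting and Uniform Families]{Frobenius Splitting and Uniform Families in the Adams--Novikov Spectral Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

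\begin{document}

\begin{abstract}
We show that along any $P^0$ family of $v_1$-torsion classes on the Adams--Novikov $E_2$ page of the mod $p$ Moore spectrum, the $v_1$-tower on the $j$th member has length $\lambda p^j$, up to an error that depends only on $p$ and the filtration and is linear in the latter. This holds at every prime and on every line. Hence one nonzero product, computed in one degree, certifies that a whole family is nonzero. We first construct a Frobenius splitting, with a pole of known order, on the moduli stack of one-dimensional $p$-divisible groups. We then use homological stability for general linear groups to show that this stack detects the Adams--Novikov $E_2$ page in a range of filtrations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The $E_2$ page of the Adams spectral sequence
\[
\Ext_{\mathcal A}(\F_p,\F_p)\Rightarrow \pi_*\mathbb S_p
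\]
carries a ring endomorphism $P^0$, written $\Sq^0$ when $p=2$, which raises cobar representatives to the $p$th power. Its orbits are called $P^0$ \emph{families}. The Hopf classes $h_j$ and the Kervaire classes $h_j^2$ are examples.

Mahowald's classes $\eta_j$ (\cite{Mahowald}) show that a single Adams line can contain infinitely many survivors, but they do not form such a family. Minami (\cite{Minami}) proposed that no family behaves this way:

\begin{conj}[New Doomsday]
Only finitely many members of any $P^0$ family on the Adams $E_2$ page detect nonzero homotopy classes.
\end{conj}

At the prime 2, the first two lines are accounted for by the theorems of Adams (\cite{Adams}) and Hill--Hopkins--Ravenel (\cite{HHR}). Burklund--Xu (\cite{BX}) treated $h_j^3$. They also proposed the Uniform Doomsday Conjecture, according to which every nontrivial family $\{a_j\}$ eventually supports differentials $d_r(a_j)=c\cdot b_j\neq0$ with $r$ and $c$ fixed. Benson--Li (\cite{BL}) confirmed this for four families on the 4-line. As they point out, the hard part is usually to show that the infinitely many targets are nonzero, because these lie on lines where little is known.

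The uniform statement has recently turned out to be false:

\begin{thm}[\cite{Lin}]
At $p=2$, the group $\Ext^{s,2^j}_{\mathcal A}(\F_2,\F_2)$ vanishes for $s\geq3$ and $j\geq 2s-4$. The length of the Adams differential on $h_j^2$ tends to infinity with $j$.
\end{thm}

For such families, no fixed number of Adams lines contains all the targets. The nonexistence theorems for Kervaire classes in \cite{Ravenel} and \cite{HHR} pass through the Adams--Novikov spectral sequence instead. There the difficulty described by Benson--Li is worse, since the $E_2$ page is completely known only in the lowest filtrations. To show that a family is nonzero, one has needed a chromatic computation or a detecting homomorphism suited to that family.

We give a criterion that applies on every line and at every prime. Write
\[
\Ext^s=\Ext^{s,*}_{BP_*BP}(BP_*,BP_*/p)
\]
for the $s$-line of the Adams--Novikov spectral sequence of the Moore spectrum. The $p$th power map again defines $P^0$, compatibly with reduction to the Adams $E_2$ page. For a homogeneous class $z$, put $z_j=(P^0)^jz$. Let $\ell(z)$ be the length of the $v_1$-tower on $z$, that is, the least $k\leq\infty$ with $v_1^kz=0$. Finally, put
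\[
c(s)=\left\lceil\frac{3s+6}{p-1}\right\rceil .
\]

\begin{thm}[Main Theorem]\label{thm:main}
Let $p$ be any prime, let $z\in\Ext^s$ be homogeneous, and let $c=c(s)$. For all $j\geq0$,
\[
p^j\bigl(\ell(z)-c-1\bigr)+c+1\;\leq\;\ell(z_j)\;\leq\;p^j\ell(z).
\]
In particular:
\begin{enumerate}
\item If $v_1^cz\neq0$, then $v_1^cz_j\neq0$ for all $j$. Thus the kernel of every iterate of $P^0$ on $\Ext^s$ is killed by $v_1^c$.
\item If $v_1^{c+1}z\neq0$, then $v_1^{p^j+c}z_j\neq0$ for all $j$.
\item If $z$ is $v_1$-torsion, there is a real number $\lambda\geq0$ such that
\[
\lambda p^j\leq\ell(z_j)\leq\lambda p^j+c+1\qquad\text{for all }j\geq 0.
\]
\end{enumerate}
\end{thm}

\begin{rem}
The constant does not depend on the internal degree, and it equals 1 as soon as $p\geq3s+7$. The theorem also holds with coefficients such as $BP_*/(p,v_1^{i_1},\dots,v_d^{i_d})$; see Theorem~\ref{thm:general}. On the 1-line, exponential growth of towers is familiar from the divided $\beta$ elements of Miller--Ravenel--Wilson (\cite{MRW}). Part (3) says that on every line the towers along a $v_1$-torsion family either grow at this rate or never exceed $c+1$.
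\end{rem}

\begin{rem}
Theorem~\ref{thm:main} falls short of the New Doomsday Conjecture, which we do not prove. It concerns the $E_2$ page, and it does not decide whether a family killed by $v_1^c$ is nonzero. What it contributes to the study of differentials is the nonvanishing of targets, as in Corollaries~\ref{cor:bockstein} and~\ref{cor:toda}.
\end{rem}

The closest earlier work concerns the kernel of $\Sq^0$ on the Adams $E_2$ page. Palmieri (\cite{Palmieri}) studied it through the Lambda algebra and recorded H\horn{u}ng's question about its nilpotence, and Lin (\cite{Lin}) bounded that nilpotence in internal degrees $2^j$. Our method is geometric. The groups $\Ext^s$ are cohomology groups of the stack $\M$ of formal groups in characteristic $p$, and $P^0$ is pullback along Frobenius. A splitting of $\cO\to F_*\cO$ would make $P^0$ injective. We do not construct one on $\M$, whose Frobenius is not even affine. We work on the stack $\B_n$ of one-dimensional $p$-divisible groups of height $n$, where there is a splitting with a pole of order $n$ along $v_1=0$. The following result lets us return to $\M$.

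\begin{thm}\label{thm:descent-intro}
If $n\geq3s+6$, then pullback $\Ext^{s,2t}\to H^s(\B_n,\omega^t)$ is injective for every $t$.
\end{thm}

It matters here that $n$ depends only on $s$, since one stack must serve all members of a family at once.

We close with a way of reading the Main Theorem. Up to towers of bounded length, $P^0$ embeds each line into itself and stretches every $v_1$-tower by a factor of $p$. It is natural to ask whether all long towers arise in this way.

\begin{qst}
Is there a constant $c'$, depending only on $p$ and $s$, such that $v_1^{c'}\Ext^s$ is contained in the $\F_p[v_1]$-module generated by the image of $P^0$?
\end{qst}

Section~\ref{sec:recollections} collects what we need about the two stacks. In Section~\ref{sec:splitting} we construct the splitting, and in Section~\ref{sec:descent} we prove Theorem~\ref{thm:descent-intro}. Section~\ref{sec:families} combines the two and draws consequences for families of differentials.

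\section{Acknowledgments}

The problem of certifying infinite families of targets is taken from \cite{BL}. The use of Frobenius splittings to prove injectivity on cohomology is due to Mehta--Ramanathan (\cite{MR}); see \cite{BK} for splittings relative to a divisor. Our operator $U$ is a form of the Hecke operator $U_p$, whose relation to the Cartier operator and the Hasse invariant is well known for modular forms (see, for example, \cite{BP}). The map from $p$-divisible groups to formal groups is central to \cite{BehrensLawson}, and $p$-divisible groups have recently been applied to chromatic splitting in \cite{BMR}.

\section{Recollections on Formal Groups and $p$-Divisible Groups}\label{sec:recollections}

All stacks are fpqc stacks over $\F_p$, and $F$ denotes absolute Frobenius. Each of our stacks receives an affine faithfully flat map from an affine scheme. The cohomology of a quasi-coherent sheaf is computed by the \v{C}ech complex of such a cover.

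\subsection{Formal Groups}

Let $\M$ be the stack of one-dimensional commutative formal groups over $\F_p$-algebras, and let $\omega$ be the line bundle of invariant differentials. Quasi-coherent sheaves on $\M$ correspond to evenly graded $BP_*BP$-comodules killed by $p$, and
\[
H^s(\M,\omega^t)=\Ext^{s,2t}
\]
(\cite{Goerss}, \cite{Naumann}). The class $v_1\in H^0(\M,\omega^{p-1})$ is the Hasse invariant. For a quasi-coherent sheaf $N$, pullback along $F$ gives
\[
P^0\colon H^s(\M,N)\to H^s(\M,F^*N),
\]
and $P^0(v_1z)=v_1^pP^0z$. For $N=\omega^t$ we have $F^*N=\omega^{pt}$, and this is the $p$th power map on cobar cochains. The \emph{flat dimension} of $N$ means that of the corresponding $BP_*/p$-module. Since Frobenius is flat on the polynomial ring $BP_*/p$, the functor $F^*$ does not increase flat dimension.

Let $\M^{\leq m}\subset\M$ be the open substack of formal groups of height at most $m$. Its complement is defined by $v_1,\dots,v_m$.

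\begin{prop}\label{prop:depth}
If $N$ has flat dimension at most $d$, then $H^i(\M,N)\to H^i(\M^{\leq m},N)$ is an isomorphism for $i\leq m-d-2$. In particular, $H^i(\M^{\leq m},\cO)=0$ for $0<i\leq m-2$.
\end{prop}

\begin{proof}
The sequence $v_1,\dots,v_m$ is regular on $BP_*/p$, so the local cohomology of $\cO$ along the complement is concentrated in degree $m$. The local cohomology of $N$ is obtained from it by a derived tensor product with $N$, and so lies in degrees at least $m-d$. This gives the first claim. The second follows because $\Ext^{i,0}=0$ for $i>0$.
\end{proof}

\subsection{$p$-Divisible Groups}

Let $\B_n$ be the stack of $p$-divisible groups of height $n$ and dimension 1. Formal completion along the identity section gives a map
\[
\pi_n\colon\B_n\to\M^{\leq n}\subset\M .
\]
We use the names $\omega$ and $v_1$ for the pullbacks to $\B_n$ as well. Put
\[
S_n=\Spec\F_p[[u_1,\dots,u_{n-1}]].
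\]
This scheme carries the $p$-divisible group $\G$ of the universal characteristic $p$ deformation of the height $n$ Honda formal group $\G_0$. The map $S_n\to\M^{\leq n}$ is faithfully flat by Landweber's theorem.

\begin{prop}\label{prop:cover}
The map $S_n\to\B_n$ is affine and faithfully flat. Consequently $\pi_n\colon\B_n\to\M^{\leq n}$ is faithfully flat.
\end{prop}

\begin{proof}
Let $\B_{n,a}$ be the algebraic stack of $a$-truncated Barsotti--Tate groups of height $n$ and dimension 1. By \cite[Th\'eor\`eme 4.4]{Illusie}, the map $S_n\to\B_{n,a}$ is versal at the closed point. A versal map from the spectrum of a complete Noetherian local ring is flat. The map is also surjective: over an algebraically closed field, an object of $\B_{n,a}$ extends to a $p$-divisible group, which is determined by the height $h\in\{1,\dots,n\}$ of its formal group, and every such height occurs on $S_n$.

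For an affine scheme $T\to\B_n$, we have
\[
S_n\times_{\B_n}T=\varprojlim_a\, S_n\times_{\B_{n,a}}T .
\]
Each term is affine and faithfully flat over $T$, hence so is the limit.
\end{proof}

For a formal group $\Gamma$ of finite height, let $T_p\Gamma=\varprojlim\Gamma[p^a]$, regarded as an affine group scheme.

\begin{prop}\label{prop:fibers}
Let $\Gamma$ be a formal group of height $h\leq n$ over a field $\kappa$. The fiber of $\pi_n$ over $\Gamma$ is the classifying stack of
\[
\cG=(T_p\Gamma)^{n-h}\rtimes\GL_{n-h}(\Z_p).
\]
The ordinary locus $\B_n^{\mathrm{ord}}=\{v_1\neq0\}$ is the classifying stack over $\F_p$ of
\[
\cG^{\mathrm{ord}}=\Z_p(1)^{n-1}\rtimes\bigl(\Z_p^\times\times\GL_{n-1}(\Z_p)\bigr),\qquad \Z_p(1)=\varprojlim\mu_{p^a}.
\]
\end{prop}

\begin{proof}
If the formal group of a $p$-divisible group has constant height, then it is a $p$-divisible subgroup with \'etale quotient (\cite[II.4.9]{Messing}). Locally in the fpqc topology, the quotient is constant. The extension then splits after adjoining compatible $p$-power roots. So every object of the fiber is locally isomorphic to $\Gamma\times(\Q_p/\Z_p)^{n-h}$, and $\cG$ is the group of automorphisms of this product that are the identity on $\Gamma$. In the same way, every ordinary group is locally isomorphic to $\mu_{p^\infty}\times(\Q_p/\Z_p)^{n-1}$, whose automorphism group is $\cG^{\mathrm{ord}}$.
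\end{proof}

\subsection{General Linear Groups}

To compute with these fibers we use the following results. The range stated here is weaker than the one in the references.

\begin{thm}[\cite{vdK}, \cite{RWW}, \cite{Betley}]\label{thm:stability}
Let $T$ be a polynomial endofunctor, of degree at most $j$, of the category of finite-dimensional $\F_p$-vector spaces, and let $a\geq1$. The map
\[
H_i\bigl(\GL_r(\Z/p^a);T(\F_p^r)\bigr)\to H_i\bigl(\GL_{r+1}(\Z/p^a);T(\F_p^{r+1})\bigr)
\]
is an isomorphism for $r\geq2(i+j)+4$. If $T(0)=0$, then the colimit over $r$ is zero.
\end{thm}

The stability statement is van der Kallen's, and the vanishing is Betley's. Now dualize, twist by the inverse transpose automorphism, and take the colimit over $a$. This gives two statements about continuous cohomology:
\begin{enumerate}
\item[(S1)] Restriction $H^i(\GL_{r'}(\Z_p);\F_p)\to H^i(\GL_r(\Z_p);\F_p)$ is an isomorphism for $r'\geq r\geq2i+4$.
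\item[(S2)] If $T(0)=0$, then $H^i(\GL_r(\Z_p);T(\F_p^r))=0$ for $r\geq2(i+j)+4$.
\end{enumerate}
The groups in (S1) are finite, since $\GL_r(\Z_p)$ is a compact $p$-adic Lie group.

\section{Obtaining the Splitting}\label{sec:splitting}

Fix $n\geq2$, and write $\B=\B_n$ and $S=S_n$. The goal of this section is the following theorem.

\begin{thm}\label{thm:splitting}
The Frobenius of $\B$ is finite and flat. For every integer $a$ with $pa\geq n$, there is an $\cO$-linear map $U$ such that the composite
\[
\cO\longrightarrow F_*\cO\xrightarrow{\;v_1^{pa-n}\;}F_*\bigl(\omega^{(pa-n)(p-1)}\bigr)\xrightarrow{\;U\;}\omega^{a(p-1)}
\]
is multiplication by $v_1^a$.
\end{thm}

There are three steps. We show that the Frobenius of $\B$ looks like that of a smooth variety, so that $\B$ has a Cartier operator. We then express the relevant power of the canonical bundle in terms of $\omega$. Finally we evaluate the Cartier operator on the ordinary locus.

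\subsection{The Cartier Operator}

\begin{prop}\label{prop:cartesian}
The relative Frobenius $S\to S':=S\times_{\B,F}\B$ is an isomorphism.
\end{prop}

\begin{proof}
For an $S$-scheme $T$, a point of $S'(T)$ is a $p$-divisible group $\G'$ over $T$ with an isomorphism $\alpha\colon\G'^{(p)}\cong\G_T$. The Verschiebung of $\G'$ then identifies $\G'$ with $\G_T/H$, where $H\subset\G_T[p]$ is finite locally free of order $p^{n-1}$. Under this identification, the composite of $\alpha$ with the Frobenius isogeny of $\G'$ is the map $\G_T/H\to\G_T$ induced by multiplication by $p$. So $H$ determines the pair $(\G',\alpha)$. A given subgroup $H$ occurs exactly when $\G_T[p]/H$ is the Frobenius kernel of $\G_T/H$, which is a closed condition. Hence $S'$ is a closed subscheme of the Hilbert scheme of $\G[p]$, and is projective over $S$.

Over an algebraically closed field, the functor $\G'\mapsto\G'^{(p)}$ is an equivalence. Every geometric fiber of $S'\to S$ therefore has a single point. It follows that $S'$ is finite over $S$, and so is the spectrum of a complete Noetherian local ring with residue field $\F_p$.

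Let $A$ be an Artin local $\F_p$-algebra with residue field $\F_p$. A local map $\Spec A\to S'$ consists of a deformation $\G'$ of $\G_0$, a local map $x\colon\Spec A\to S$, and an isomorphism of deformations $\G'^{(p)}\cong x^*\G$. By the universal property of $S$, the last two items exist and are unique for each $\G'$. Thus $S$ and $S'$ both represent the deformations of $\G_0$, and $S\to S'$ is the resulting isomorphism.
\end{proof}

So the base change of $F\colon\B\to\B$ to the cover $S$ is the Frobenius of $S$. This proves the first sentence of Theorem~\ref{thm:splitting}.

Let $Z$ be any term $S\times_\B\dots\times_\B S$ of the \v{C}ech nerve. By Proposition~\ref{prop:cartesian} and base change, the relative Frobenius of each projection $Z\to S$ is an isomorphism. So the pullbacks of $u_1,\dots,u_{n-1}$ along any one projection form a $p$-basis of $\cO(Z)$: as a module over itself through Frobenius, $\cO(Z)$ is free on the monomials in the $u_i$ with all exponents less than $p$. In particular, each projection identifies the pullback of $\Omega^1_S$ with $\Omega^1_Z$. Hence $\Omega^1_S$ descends to a vector bundle $\Omega$ of rank $n-1$ on $\B$. Put $K=\det\Omega$.

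The inverse Cartier map is natural in $\F_p$-algebras, and it is an isomorphism for an algebra with a $p$-basis. So the Cartier operator on top forms also descends, and gives
\[
C\colon F_*K\to K .
\]
The pairing $(\eta,f)\mapsto C(f\eta)$ identifies $F_*K$ with $\mathcal{H}om(F_*\cO,K)$, as one checks on the monomial basis over $S$ (compare \cite[\S1.3]{BK}). Tensoring with $K^{-1}$, we obtain a map
\[
U_0\colon F_*(K^{1-p})\to\cO
\]
with the following property.
\begin{enumerate}
\item[($*$)] On any open substack of $\B$, each $\cO$-linear map $F_*\cO\to\cO$ has the form $f\mapsto U_0(gf)$ for a unique section $g$ of $K^{1-p}$.
\end{enumerate}

\subsection{The Canonical Bundle}

\begin{prop}\label{prop:canonical}
On $\B$ there is an isomorphism $K^{p-1}\cong\omega^{n(p-1)}$.
\end{prop}

\begin{proof}
Let $\omega'$ be the bundle of invariant differentials of the Cartier dual $p$-divisible group. It has rank $n-1$; put $L=\det\omega'$. The Dieudonn\'e crystal gives a vector bundle $\mathbb D$ with a connection, together with the Hodge and conjugate exact sequences
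\[
0\to\omega\to\mathbb D\to(\omega')^\vee\to0,\qquad
0\to F^*(\omega')^\vee\to\mathbb D\to F^*\omega\to0 .
\]
All of these are compatible with base change (\cite[\S\S3.3, 4.3]{BBM}). Comparing the two expressions for $\det\mathbb D$ gives $\omega\otimes L^{-1}\cong\omega^p\otimes L^{-p}$, so $L^{p-1}\cong\omega^{p-1}$.

The connection and the Hodge sequence define the Kodaira--Spencer map $\omega\otimes\omega'\to\Omega^1_Z$ on each term $Z$ of the \v{C}ech nerve. These maps are compatible with the projections, so they descend to a map $\omega\otimes\omega'\to\Omega$ on $\B$. At the closed point of $S$ this is an isomorphism, because $\G$ is the universal deformation (\cite[\S4]{Illusie}). Since $S$ is local and covers $\B$, it is an isomorphism everywhere. Therefore $K\cong\omega^{n-1}\otimes L$, and the claim follows.
\end{proof}

From now on we regard $U_0$ as a map $F_*(\omega^{-n(p-1)})\to\cO$.

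\subsection{The Ordinary Locus}

\begin{prop}\label{prop:ordinary}
On $\B^{\mathrm{ord}}$, the function $U_0(v_1^{-n})$ is a nonzero constant.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:fibers}, sheaves on $\B^{\mathrm{ord}}$ are representations of $\cG^{\mathrm{ord}}$. The Frobenius endomorphism of this group is multiplication by $p$ on $\Z_p(1)^{n-1}$ and is the identity on the profinite factor. It is therefore injective, with coset space $\mu_p^{n-1}$. So $F_*\cO$ is the representation
\[
\cO(\mu_p^{n-1})=\F_p[(\Z/p)^{n-1}],
\]
where $\cG^{\mathrm{ord}}$ acts on $\mu_p^{n-1}$ by translations and group automorphisms. The coefficient of the trivial character is preserved by both. It defines a map $\rho\colon F_*\cO\to\cO$ with $\rho(1)=1$.

By ($*$), there is a section $g$ of $\omega^{-n(p-1)}$ over $\B^{\mathrm{ord}}$ with $\rho(f)=U_0(gf)$. The product $gv_1^n$ is a global function on a classifying stack over $\F_p$, so it is a constant $\varepsilon$. Then $\varepsilon\, U_0(v_1^{-n})=\rho(1)=1$.
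\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:splitting}]
Rescale $U_0$ so that $U_0(v_1^{-n})=1$, and let $U$ be its tensor product with $\omega^{a(p-1)}$. The composite in the statement is $\cO$-linear and sends $1$ to $U(v_1^{pa-n})$. On the ordinary locus, this section is $v_1^aU_0(v_1^{-n})=v_1^a$. The equality extends to $\B$ because $v_1$ is a nonzerodivisor on the cover $S$.
\end{proof}

\begin{cor}\label{cor:splitting}
Let $N$ be a quasi-coherent sheaf on $\B_n$, let $z\in H^s(\B_n,N)$, and suppose $pa\geq n$. If $v_1^{pa-n}F^*z=0$, then $v_1^az=0$.
\end{cor}

\begin{proof}
Tensor the maps of Theorem~\ref{thm:splitting} with $N$ and take cohomology. Since $F$ is affine, the projection formula identifies the image of $z$ under the first two maps with $v_1^{pa-n}F^*z$.
\end{proof}

\section{Descending to Formal Groups}\label{sec:descent}

We now prove Theorem~\ref{thm:descent-intro} in the following form.

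\begin{thm}\label{thm:descent}
Let $N$ be a quasi-coherent sheaf on $\M$ of flat dimension at most $d$. If $n\geq3(s+d)+6$, then
\[
\pi_n^*\colon H^s(\M,N)\to H^s(\B_n,\pi_n^*N)
\]
is injective.
\end{thm}

We first show that in low degrees, the cohomology of a fiber of $\pi_n$ does not depend on the height. We then show that the low direct images of $\cO$ are trivial bundles, from which $\cO$ splits off.

\subsection{The Fibers}

\begin{prop}\label{prop:fiber-cohomology}
Let $\kappa$ be algebraically closed, and let $\cG$ be the group of Proposition~\ref{prop:fibers}. Suppose that $h\leq m$ and $n-m\geq2e+4$. Then restriction
\[
H^i(\cG;\kappa)\to H^i(\GL_{n-m}(\Z_p);\kappa)
\]
is an isomorphism for $i\leq e$.
\end{prop}

\begin{proof}
Put $r=n-h$. By Cartier duality, representations of $(T_p\Gamma)^r$ are discrete modules over
\[
\varprojlim_a\cO\bigl(\Gamma^\vee[p^a]^r\bigr),
\]
and the trivial representation is the residue field at the origin. The dual $\Gamma^\vee$ has dimension $h-1$, so the local factor of this ring at the origin is a power series ring in $r(h-1)$ variables. The Koszul resolution gives
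\[
H^j\bigl((T_p\Gamma)^r;\kappa\bigr)=\Lambda^j\bigl(\operatorname{Lie}(\Gamma^\vee)\otimes\F_p^r\bigr),
\]
with $\GL_r(\Z_p)$ acting on $\F_p^r$ in the standard way. This representation is $\kappa\otimes T(\F_p^r)$ for the functor $T(V)=\Lambda^j(V^{\oplus(h-1)})$, which has degree at most $j$.

Now consider the Hochschild--Serre spectral sequence
\[
H^i\bigl(\GL_r(\Z_p);H^j((T_p\Gamma)^r;\kappa)\bigr)\Rightarrow H^{i+j}(\cG;\kappa).
\]
By (S2), the terms with $j>0$ and $i+j\leq e$ vanish. Hence inflation from $\GL_r(\Z_p)$ is an isomorphism in degrees at most $e$. Its inverse is restriction to $\GL_r(\Z_p)$, and (S1) finishes the proof.
\end{proof}

The direct images are not known in advance to be coherent. We therefore use the following substitute for Nakayama's lemma.

\begin{prop}\label{prop:nakayama}
Let $R$ be a regular Noetherian ring, and let $D$ be a bounded below complex of $R$-modules. If $D\otimes^L_R\kappa(x)$ has no cohomology below degree $e$ for every $x\in\Spec R$, then neither does $D$.
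\end{prop}

\begin{proof}
Let $i$ be least with $H^i(D)\neq0$, and let $x$ be an associated prime of $H^i(D)$, of height $b$. Then
\[
\Ext^i_{R_x}(\kappa(x),D_x)=\Hom_{R_x}(\kappa(x),H^i(D)_x)\neq0 .
\]
By self-duality of the Koszul resolution of $\kappa(x)$, the left side is $H^{i-b}(D\otimes^L\kappa(x))$. Hence $i\geq i-b\geq e$.
\end{proof}

We will apply this with $R=\cO(S_m)$ to the cohomology of $S_m\times_\M\B_n$. Its \v{C}ech complex for the cover $S_m\times_\M S_n$ is a bounded below complex of flat $R$-modules. Each residue field of $R$ has finite flat dimension, so the derived tensor product of this complex with $\kappa(x)$ is the \v{C}ech complex of the fiber over $x$. Vanishing of its cohomology can be checked over an algebraic closure of $\kappa(x)$.

\subsection{The Direct Images}

\begin{prop}\label{prop:direct-images}
Let $1\leq m\leq n$. Over $\M^{\leq m}$ we have $\pi_{n*}\cO=\cO$. If $n-m\geq2e+4$, then over $\M^{\leq m}$ we also have
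\[
R^i\pi_{n*}\cO\cong\cO\otimes H^i(\GL_{n-m}(\Z_p);\F_p)\qquad\text{for }i<e.
\]
\end{prop}

\begin{proof}
Each fiber of $\pi_n$ is a classifying stack, so its only functions are constants. The derived fibers of the cone of $\cO\to R\pi_{n*}\cO$ therefore lie in degrees at least 1. Proposition~\ref{prop:nakayama}, applied on the cover $S_m$, gives the first claim.

For the second, put $G=\GL_{n-m}(\Z_p)$, and view $BG$ as the stack of \'etale $p$-divisible groups of height $n-m$. Taking the product with an \'etale group does not change the formal group. So there is a map of stacks over $\B_m$,
\[
\B_m\times BG\to\B_m\times_\M\B_n,\qquad(\G',\mathbb E)\mapsto(\G',\G'\times\mathbb E).
\]
By flat base change, it induces a map
\[
\sigma\colon\pi_m^*R\pi_{n*}\cO\to\cO\otimes R\Gamma(G;\F_p)
\]
of complexes on $\B_m$. At a geometric point of $S_m$ of height $h$, the group $\G'$ is $\Gamma\times(\Q_p/\Z_p)^{m-h}$, and the derived fiber of $\sigma$ is the restriction map of Proposition~\ref{prop:fiber-cohomology}. The derived fibers of the cone of $\sigma$ thus have no cohomology below degree $e$. By Proposition~\ref{prop:nakayama}, the map $\sigma$ is an isomorphism on cohomology sheaves in degrees less than $e$.

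Fix $i<e$ and put $E=R^i\pi_{n*}\cO|_{\M^{\leq m}}$. We have shown that $\pi_m^*E\cong\cO\otimes H^i(G;\F_p)$. By faithfully flat descent, $E$ is a vector bundle. The first claim, applied to $\pi_m$, and the projection formula now give
\[
E\cong\pi_{m*}\pi_m^*E\cong\cO\otimes H^i(G;\F_p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
Put $e=s+d$ and $m=e+2$, so that $n-m\geq2e+4$. By Proposition~\ref{prop:depth}, we have $H^s(\M,N)=H^s(\M^{\leq m},N)$. It is therefore enough to prove injectivity after restricting $\pi_n$ over $\M^{\leq m}$. If $e=0$, this follows from faithful flatness, so assume $e\geq1$.

Let $A=R\pi_{n*}\cO|_{\M^{\leq m}}$. By Proposition~\ref{prop:direct-images}, the cone $A'$ of the unit $\cO\to\tau_{<e}A$ is an iterated extension of finite sums of shifts $\cO[-i]$ with $0<i<e$. For these $i$, Proposition~\ref{prop:depth} gives
\[
\Hom(\cO[-i],\cO[1])=H^{i+1}(\M^{\leq m},\cO)=0 .
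\]
The connecting map $A'\to\cO[1]$ is therefore zero, and the unit is split injective.

By the projection formula, the map we are studying is the composite
\[
H^s(\M^{\leq m},N)\to H^s(\M^{\leq m},N\otimes^L\tau_{<e}A)\to H^s(\M^{\leq m},N\otimes^LA).
\]
The first map is injective because of the splitting. The complex $N\otimes^L\tau_{\geq e}A$ has no cohomology sheaves below degree $e-d=s$, so its hypercohomology vanishes in degree $s-1$. Hence the second map is injective too.
\end{proof}

\section{Uniform Families}\label{sec:families}

\subsection{Towers}

For a class $z\in H^s(\M,N)$, define $z_j\in H^s(\M,(F^j)^*N)$ and $\ell(z)$ as in the introduction. Theorem~\ref{thm:main} is the case $N=\omega^t$ of the following result.

\begin{thm}\label{thm:general}
Let $N$ be a quasi-coherent sheaf on $\M$ of flat dimension at most $d$, and let $z\in H^s(\M,N)$. Then all the conclusions of Theorem~\ref{thm:main} hold with $c=c(s+d)$.
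\end{thm}

\begin{proof}
The identity $P^0(v_1^kz)=v_1^{pk}P^0z$ gives
\begin{equation}\label{eq:upper}
\ell(z_1)\leq p\,\ell(z).
\end{equation}

For the other direction, put $n=3(s+d)+6$, so that $n\leq(p-1)c$. Suppose that $k=\ell(z_1)$ is finite, and let $a=\lceil(k+n)/p\rceil$. Then $pa-n\geq k$, so $v_1^{pa-n}z_1=0$. Frobenius commutes with $\pi_n$, and Corollary~\ref{cor:splitting} gives $\pi_n^*(v_1^az)=0$. By Theorem~\ref{thm:descent}, we conclude that $v_1^az=0$. Thus
\[
p\,\ell(z)\leq pa\leq k+n+p-1\leq k+(p-1)(c+1).
\]
We rewrite this as
\begin{equation}\label{eq:lower}
\ell(z_1)-c-1\geq p\bigl(\ell(z)-c-1\bigr),
\end{equation}
which also holds trivially when $\ell(z_1)=\infty$.

Each $(F^j)^*N$ has flat dimension at most $d$. So \eqref{eq:upper} and \eqref{eq:lower} apply to every member of the family with the same $c$, and induction on $j$ gives the displayed inequality of Theorem~\ref{thm:main}. Parts (1) and (2) are the cases $\ell(z)\geq c+1$ and $\ell(z)\geq c+2$.

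For part (3), the sequence $p^{-j}\ell(z_j)$ is nonincreasing by \eqref{eq:upper}, and the sequence $p^{-j}(\ell(z_j)-c-1)$ is nondecreasing by \eqref{eq:lower}. Their difference tends to zero. Their common limit $\lambda\geq0$ lies between them for every $j$, which is the claim.
\end{proof}

For example, if $(p,v_1^{i_1},\dots,v_d^{i_d})$ is an invariant ideal, then the quotient of $BP_*$ by it has flat dimension $d$. The functor $F^*$ multiplies each of the exponents $i_1,\dots,i_d$ by $p$.

\subsection{Differentials}

The $d_2$ differentials of \cite{BL} have the form $d_2(\Sq^0x)=h_0\Sq^1x$. Their counterpart here is the Bockstein $\beta\colon\Ext^s\to\Ext^{s+1}$, the first obstruction to lifting a class from the Moore spectrum to the sphere.

\begin{cor}\label{cor:bockstein}
Let $z\in\Ext^s$ be homogeneous. If $v_1^{c(s+1)}\beta(z_1)\neq0$, then $\beta(z_j)\neq0$ for all $j\geq1$. In particular, none of these classes $z_j$ lifts to the Adams--Novikov $E_2$ page of the sphere.
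\end{cor}

\begin{proof}
Let $R^\bullet$ be the cosimplicial ring $\pi_*(BP^{\wedge(\bullet+1)})$, which is torsion-free. The ghost map $(x,y)\mapsto\tilde x^p+p\tilde y$ is a map of cosimplicial rings $W_2(R^\bullet/p)\to R^\bullet/p^2$. It takes the extension
\[
0\to R^\bullet/p\to W_2(R^\bullet/p)\to R^\bullet/p\to0
\]
to the extension defining $\beta$, by the identity on the left and the $p$th power map on the right. So $\beta P^0$ is the connecting map of the Witt vector extension. That connecting map is natural in $R^\bullet/p$, and hence commutes with Frobenius. It follows that
\[
\beta(z_{j+1})=(P^0)^j\beta(z_1).
\]
Now apply Theorem~\ref{thm:main}(1) to $\beta(z_1)$.
\end{proof}

The same reasoning applies to differentials of the shape considered by Burklund--Xu.

\begin{cor}\label{cor:toda}
Let $p$ be odd. Let $\{a_j\}$ and $\{b_j\}$ be $P^0$ families, with $b_0\in\Ext^s$. Suppose that in the Adams--Novikov spectral sequence of the Moore spectrum,
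\[
d_{2p-1}(a_j)=v_1^kb_j
\]
for a fixed $k$ and all $j\geq0$. If $v_1^{c(s)+1}b_0\neq0$, then $v_1^ia_j$ supports a nonzero differential whenever $0\leq i\leq p^j+c(s)-k$.
\end{cor}

\begin{proof}
By sparseness, $E_2=E_{2p-1}$. Multiplication by $v_1$ is induced by the Adams self-map, so $d_{2p-1}(v_1^ia_j)=v_1^{i+k}b_j$. In the stated range, this class is nonzero by Theorem~\ref{thm:main}(2).
\end{proof}

\end{document}
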